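\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{introteo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Smooth Tropical Varieties of Small Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartshorne's conjecture predicts that a smooth subvariety of $\IP^n$ of codimension $c<n/3$ is a complete intersection. We prove that its tropical analogue fails in every codimension $c\geq 2$, however large $n$ is. In fact any rational polynomial of degree $c$ gives, after its roots are scaled and translated, the normal Chern roots of a smooth tropical variety of codimension $c$. Our varieties are the intersections of the sheets of multivalued tropical hypersurfaces, which we construct using rational homotopy theory.
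\end{abstract}

\maketitle

\section{Introduction}

The Chow variety parametrizes the effective cycles in $\IP^n$ of given codimension $c$ and given degree. For $c<n/3$, Hartshorne conjectured in \cite{Ha} that the smooth varieties among them are all complete intersections. This is open even for $c=2$; see \cite{Deg} for recent progress in small degree.

Fink \cite{Fi} associated a Chow polytope to an arbitrary tropical variety. Tripoli \cite{Tr} associated a Chow hypersurface to it, as a step towards a tropical Chow variety. Such a space must contain all tropical varieties, realizable or not, and a basic question is how much it differs from the classical one.

Smooth tropical varieties in the sense of \cite{IKMZ} are the natural test case. They share many properties of smooth projective varieties, including the hard Lefschetz theorem and the Hodge--Riemann relations \cite{AP}. The familiar non-realizable ones of small codimension are tropical linear spaces, and these have the numerical invariants of complete intersections. Toric vector bundles of small rank on $\IP^n$ give nothing new either, because they split \cite{Kl}. We show that Hartshorne's conjecture nevertheless fails in tropical geometry.

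\begin{introteo}\label{thm:A}
Let $c\geq2$ and $n\geq 2c$. There are connected smooth tropical varieties $\Sigma\subset\TP^n$ of codimension $c$ and arbitrarily large degree with the following property. Over no valued field is $\Sigma$ the tropicalization of a complete intersection, or of a limit of complete intersections in the Chow variety. For $c=2$ one can take $\Sigma$ of prime degree and contained in no tropical hyperplane.
\end{introteo}

A smooth tropical variety $\Sigma$ has a \emph{Chern polynomial} $c_\Sigma(t)$, defined in \eqref{eq:chern} below, which plays the role of the total Chern class of the normal bundle. For a classical complete intersection of type $(a_1,\ldots,a_c)$ it is $\prod(1+a_it)$. Our main result says that, up to scaling and twisting, the tropical Chern polynomial can have arbitrary roots.

\begin{introteo}\label{thm:B}
Let $2\leq c\leq n$, and let $\alpha_1,\ldots,\alpha_c\in\mathbb{C}$ be the roots of a monic polynomial of degree $c$ with rational coefficients. There are positive integers $N,C$ such that, for all integers $s\geq1$ and $k\geq Cs$, there is a smooth tropical variety $\Sigma\subset\TP^n$ of codimension $c$ with
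\[
\deg\Sigma=\prod_{i=1}^c(k+sN\alpha_i),\qquad
c_\Sigma(t)\equiv\prod_{i=1}^c\bigl(1+(k+sN\alpha_i)t\bigr) \bmod t^{n-c+1}.
\]
\end{introteo}

Locally $\Sigma$ is the stable intersection of $c$ tropical hypersurfaces. These coincide in some regions, and they are permuted when one moves around such a region. In Section~\ref{sec:coc} we construct the gluing data. In Section~\ref{sec:var} we construct the hypersurfaces and prove that their intersection is smooth. In Section~\ref{sec:deg} we compute the invariants and prove both theorems.

Several ideas are borrowed. Turning topological data into a subvariety by a large twist is modelled on the symplectic constructions of Donaldson \cite{Do} and Auroux \cite{Au}. Multivalued piecewise linear functions appear in the work of Payne \cite{Pa} and Suen \cite{Su} on toric vector bundles. Our smoothness argument is a quantitative variant of the proof that pulling triangulations of polytopes of facet width one are unimodular; see \cite{HPPS}.

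\subsection*{Notation}

We use the max convention. A \emph{tropical cycle} is a finite balanced weighted polyhedral complex of pure dimension in $\IR^{n+1}/\IR$, defined over $\IQ$. Products of cycles are stable intersections \cite[Section 3.6]{MS}. When we tropicalize an algebraic cycle, we assume that it has no component in a coordinate hyperplane.

Let $z_0,\ldots,z_n$ be the homogeneous coordinates. A cycle $\Sigma$ is \emph{regular at infinity} if there is $R>0$ such that, for every $l$, it is invariant under translation along $z_l$ in the region $z_l<\max_j z_j-R$. Letting $z_{r+1},\ldots,z_n$ tend to $-\infty$ then gives a cycle $\Sigma_r\subset\IR^{r+1}/\IR$ of the same codimension. If this codimension is $c$, the \emph{degree} of $\Sigma$ is the total weight of the finite set $\Sigma_c$. The recession fan of $\Sigma$ is $\deg\Sigma$ times the standard tropical linear space. Hence this is the usual degree, it is preserved by tropicalization, and it is multiplicative under stable intersection \cite{MS,AHR}.

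Following \cite{IKMZ}, we call $\Sigma$ a \emph{smooth tropical variety in $\TP^n$} if it is regular at infinity and each of its stars is, in suitable lattice coordinates, the Bergman fan of a loopless matroid with all weights one.

For $w\in\Sigma$ put $\chi_w=\sum_p(-1)^p\dim\mathcal{F}_p(w)$, where the $\mathcal F_p$ are the coefficient groups of tropical homology. This number vanishes outside the vertices. If the star at $w$ is the Bergman fan of a complex hyperplane arrangement, then $\chi_w$ is the Euler characteristic of its complement \cite[Section 2.3]{IKMZ}. We put $\chi(\Sigma)=\sum_w\chi_w$ and define $c_\Sigma(t)$ modulo $t^{n-c+1}$ by
\begin{equation}\label{eq:chern}
\sum_{r=c}^n\chi(\Sigma_r)\,t^{r-c}=\frac{\deg\Sigma}{c_\Sigma(t)}.
\end{equation}
To compare with the classical case, take a smooth complex variety transverse to the coordinate subspaces, whose normal Chern class is a polynomial in the hyperplane class. The same formula, applied to the Euler characteristics of its torus strata, returns that polynomial.

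We put $M=\IZ^n$, give $\IR^n$ its standard inner product, and let
\[
\Delta=\{p\in\IR^n\mid 1\geq p_1\geq\dots\geq p_n\geq0\}.
\]
For a face $F$ of $\Delta$, the sublattice of $M$ parallel to $F$ is $M_F$. For $m\in k\Delta$ and $0\leq l\leq n$ we put $\beta_l(m)=m_l-m_{l+1}$, where $m_0=k$ and $m_{n+1}=0$. We identify $\IR^{n+1}/\IR$ with $\IR^n$ by $w_j=z_j-z_{j-1}$. Then $\sum_l\beta_l(m)z_l=kz_0+\langle m,w\rangle$, so the lattice points of $k\Delta$ are the monomials of degree $k$.

\section{Multivalued cocycles}\label{sec:coc}

In this section we construct the transition data of our hypersurfaces.

\begin{definition}\label{def:coc}
A \emph{$c$-valued cocycle} is a triangulation $\K$ of $\Delta$ together with affine maps $u^\sigma_1,\ldots,u^\sigma_c:\sigma\to\IR^n$, for each simplex $\sigma\in\K$, such that:
\begin{enumerate}
\item if a vertex $v$ of $\sigma$ lies in a face $F\subseteq\Delta$, then $u_i^\sigma(v)\in M_F$;
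\item if $\tau$ is a face of $\sigma$, then after a permutation of the indices of the $u^\tau_i$, each difference $u_i^\sigma|_\tau-u_i^\tau$ is constant.
\end{enumerate}
\end{definition}

Let $\omega$ be a constant differential form on $\IR^n$. By (2), the forms $\sum_i(k\id+u_i^\sigma)^*\omega$ agree on common faces. We omit $\sigma$ when we integrate them.

\begin{proposition}\label{prop:coc}
Let $\alpha_1,\ldots,\alpha_c$ be the roots of a monic rational polynomial, with $\sum\alpha_i=0$. There are an integer $N\geq1$ and a $c$-valued cocycle on an iterated barycentric subdivision of $\Delta$ such that
\begin{equation}\label{eq:power}
\int_F\sum_{i=1}^c(k\id+u_i)^*\omega=\sum_{i=1}^c(k+N\alpha_i)^r\int_F\omega
\end{equation}
for every face $F$ of dimension $r\geq1$, every constant rational $r$-form $\omega$, and every $k\in\IQ$.
\end{proposition}

\begin{example}
Let $n=c=2$ and $u_2=-u_1$. On a small interior triangle give $u_1$ the values $(0,0),(0,2),(2,0)$, in counterclockwise order. Along a side $PQ$ the values differ by some $2v$. Attach to this side a triangle $PQS$, subdivided at an interior point $R$. Give $u_1$ the values $0,2v,v$ on $PQR$ and the values $0,v,0$ on $PRS$ and $QRS$. Do this for all three sides and extend by zero. The two sheets are exchanged around each point $R$, and \eqref{eq:power} holds with $N\alpha_i=\pm2\sqrt{-1}$.
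\end{example}

In higher dimension we use a classifying space. For a finite-dimensional $\IQ$-vector space $V$, let $BV$ be the simplicial set whose $q$-simplices are the tuples $(v_0,\ldots,v_q)\in V^{q+1}$ up to simultaneous translation. Such a tuple defines, up to translation, an affine map from the standard simplex to $V\otimes\IR$. Pulling back constant forms gives a natural algebra map $\bigwedge V^*\to A_{PL}(BV)$ to the rational polynomial forms on $BV$. For each face $F$ put
\[
V_F=\Bigl\{(v_1,\ldots,v_c)\in(M_F\otimes\IQ)^c\Bigm|\sum v_i=0\Bigr\},
\]
\[
Y_F=BV_F/S_c,\qquad A_F=\bigl(\textstyle\bigwedge V_F^*\bigr)^{S_c}.
\]
We give $A_F$ the zero differential. Note that $A_F^0=\IQ$ and $A_F^1=0$.

\begin{lemma}\label{lem:Y}
The space $Y_F$ is simply connected, its reduced integral homology groups are $\IQ$-vector spaces, and $A_F\to A_{PL}(Y_F)$ is a quasi-isomorphism.
\end{lemma}

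\begin{proof}
For any $V$, the space $BV$ is a $K(V,1)$ with integral homology $\bigwedge_\IZ V$. Thus it is acyclic modulo every prime. Its rational cohomology is the exterior algebra on $H^1=V^*$, so $\bigwedge V^*\to A_{PL}(BV)$ is a quasi-isomorphism. Taking $S_c$-invariants gives the last assertion.

The simplicial set $Y_F$ has one vertex. Its fundamental group has generators $[v]$ for $v\in V_F$, and relations $[v+v']=[v][v']$ and $[gv]=[v]$ for $g\in S_c$. This is the group of coinvariants of $V_F$, which is zero.

The fixed set of a subgroup $H\subset S_c$ is $B(V_F^H)$, which is acyclic modulo any prime $\ell$. Hence the reduced chain complexes of the fixed sets, with coefficients in $\mathbb F_\ell$, form a bounded below acyclic complex of projective modules over the orbit category of $S_c$ (see \cite[Chapter I]{Br}). Such a complex is contractible. So is its colimit, the reduced chain complex of $Y_F$. Thus $Y_F$ is acyclic modulo every prime, which proves the second assertion.
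\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coc}]
Let $R_F\to A_F$ be the functorial Sullivan model given by the cochain algebra of the Quillen construction on the dual of $A_F$ \cite[Sections 22--23]{FHT}. It is a quasi-isomorphism from a simply connected Sullivan algebra of finite type. Since $A_F$ has zero differential, the generators dual to Lie words of length one are cocycles. They give a natural linear splitting $A_F\to R_F$.

Let $Z_F$ be the spatial realization of $R_F$. Its $q$-simplices are the maps of differential graded algebras from $R_F$ to the polynomial forms on the $q$-simplex. By \cite[Section 17]{FHT}, it is a simply connected rational space and $R_F\to A_{PL}(Z_F)$ is a quasi-isomorphism. The composite $R_F\to A_F\to A_{PL}(Y_F)$ defines a map $Y_F\to Z_F$, compatible with inclusions of faces. By Lemma~\ref{lem:Y} and Whitehead's theorem, this map is a weak equivalence.

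A \emph{section} of $Z$ is a family of continuous maps $F\to|Z_F|$ compatible with inclusions of faces. Sections of $Y$ are defined in the same way. Fix $F,\omega,k$ as in the statement. Let
\[
\xi\in\textstyle\bigwedge(M_F\otimes\IQ)^*\otimes A_F
\]
be the sum of the pullbacks of $\omega$ under the $c$ maps $(v_0;v_1,\ldots,v_c)\mapsto kv_0+v_i$. Through the splitting, $\xi$ gives a closed form on $F\times Z_F$. For a proper face $F'\subset F$ it vanishes on $F'\times Z_{F'}$, because $\omega$ vanishes on $M_{F'}$ and the splitting is natural and linear. So $\xi$ defines a relative cohomology class. We can evaluate this class on the graph of a section over $(F,\partial F)$, and the value is invariant under homotopies of sections.

Now pull back forms along $v\mapsto(\alpha_1v,\ldots,\alpha_cv)$. The Galois group permutes the $\alpha_i$, so $S_c$-invariant rational forms pull back to rational forms. We obtain algebra maps
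\[
R_F\longrightarrow A_F\longrightarrow\textstyle\bigwedge(M_F\otimes\IQ)^*\subset A_{PL}(F).
\]
These are compatible simplices $F\to Z_F$, so they form a section of $Z$. The value of $\xi$ on it is $\sum_i(k+\alpha_i)^r\int_F\omega$.

Each $Y_F\to Z_F$ is a weak equivalence and each $(F,\partial F)$ is a CW pair. By induction on $\dim F$, our section is therefore homotopic through sections to one coming from $Y$. By simplicial approximation, in the natural form given by Kan's functor $\operatorname{Ex}^\infty$ \cite{Ka}, we may take the latter to be simplicial on an iterated barycentric subdivision $\K$ of $\Delta$.

This assigns to each $\sigma\in\K$ a tuple of $c$ affine maps with rational values at the vertices, up to constants and permutation. They satisfy (2) of Definition~\ref{def:coc}, and \eqref{eq:power} holds with $N=1$. Moreover $u_i^\sigma(v)-u_i^\sigma(v')\in M_F\otimes\IQ$ whenever $v,v'\in F$.

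In a barycentric subdivision, the smallest faces of $\Delta$ containing the vertices of $\sigma$ are nested. Normalize the $u_i^\sigma$ to vanish at a vertex for which this face is smallest. Then (1) holds over $\IQ$. Finally, multiply all the maps by a common denominator $N$. Equation \eqref{eq:power} follows from the previous one with $k/N$ in place of $k$.
\end{proof}

\section{From cocycle to tropical variety}\label{sec:var}

In this section we first turn a smooth convex function into a tropical polynomial, by keeping its tangent planes of integer slope. We then glue such polynomials using a cocycle, and prove smoothness.

\subsection{Tangent planes}

Call a smooth function $f$ on $\Delta$ \emph{admissible} if $\nabla f(p)$ is parallel to $F$ whenever $p$ lies in a face $F$. Let $f$ be admissible and let $k$ be a positive integer. Suppose that the Hessian of $f$ has norm at most $\delta k$, where $\delta\leq1/4$ is sufficiently small in terms of $n$. Put
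\[
\phi(p)=\tfrac k2|p|^2+f(p),\qquad\Phi=\nabla\phi=k\id+\nabla f.
\]

\begin{lemma}\label{lem:diffeo}
The map $\Phi$ is a diffeomorphism from $\Delta$ to $k\Delta$, taking each face $F$ onto $kF$.
\end{lemma}

\begin{proof}
Since $\phi$ has positive definite Hessian, $\Phi$ is an injective immersion. The component of $\nabla f$ normal to a facet vanishes on that facet. It is therefore bounded by $O(\delta k)$ times the corresponding barycentric coordinate. For small $\delta$ it follows that $\Phi(\Delta)\subset k\Delta$, and that $\Phi(p)\in kF$ if and only if $p\in F$.

Given $x\in k\Delta$, let $p$ maximize $\langle x,\cdot\rangle-\phi$ on $\Delta$. Then $x-\Phi(p)$ lies in the outer normal cone of $\Delta$ at $p$. It also lies in the tangent cone, because $x-kp$ and $-\nabla f(p)$ do. Hence $x=\Phi(p)$.
\end{proof}

The \emph{location} of $m\in k\Delta$ is $q=\Phi^{-1}(m)$, and its \emph{term} is the affine function
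\[
T_m(w)=\phi(q)+\langle m,w-q\rangle .
\]
For $w\in\IR^n$, let $p=p(w)$ be the nearest point of $\Delta$, and put $x=\Phi(p)$. Since $w-p$ is in the normal cone at $p$, Lemma~\ref{lem:diffeo} gives
\[
k\langle x-m,w-p\rangle=\sum_{l=0}^n\mu_l\beta_l(m).
\]
Here the numbers $\mu_l\geq0$ depend only on $w$ and $k$, and $\mu_l=0$ unless $\beta_l(x)=0$. For $m\in k\Delta\cap M$ define
\begin{equation}\label{eq:D}
D(m)=\sum_{j=1}^nd_j(m)+\sum_{l=0}^n\mu_l\beta_l(m),
\end{equation}
where $d_j(m)=\frac12\bigl((m_j-x_j)^2-\dist(x_j,\IZ)^2\bigr)$. All summands in \eqref{eq:D} are nonnegative, and at most $2n$ are nonzero. The rounded point $\bar x=(\lfloor x_j+\frac12\rfloor)_j$ lies in every face of $k\Delta$ containing $x$, so $D(\bar x)=0$. Put
\[
L=\sqrt{n+8},\qquad\eta=2L/k.
\]

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item Let $G=\max_{m\in k\Delta\cap M}(T_m+a_m)$ with all $|a_m|\leq1/k$. The exponents that are \emph{active} at $w$, that is, attain the maximum, lie within distance $L$ of $x$. Every point of their convex hull is located within $\eta$ of $p$.
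\item There is a number $\kappa$ such that $|kT_m(w)-\kappa+D(m)|\leq\delta L^2$ for all $m\in k\Delta\cap M$ with $|m-x|\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T_m(w)=\langle m,w\rangle-h(m)$. Then $\nabla h=\Phi^{-1}$, and the Hessian of $kh$ differs from the identity by at most $2\delta$. Taylor's formula at $x$ gives
\[
kT_x(w)-kT_m(w)=\tfrac12|m-x|^2+\sum_l\mu_l\beta_l(m)+E,\qquad|E|\leq\delta|m-x|^2.
\]
This proves (2). Comparing an active $m$ with $\bar x$ gives $\frac14|m-x|^2\leq\frac n4+2$. Since $\Phi^{-1}$ is $(2/k)$-Lipschitz, (1) follows.
\end{proof}

\subsection{Gluing}

Fix a $c$-valued cocycle on a triangulation $\K$. From now on, balls are closed and taken inside $\Delta$.

There is a partition of unity $(\rho_v)$ by admissible functions, indexed by the vertices of $\K$, with $\rho_v$ supported in the open star of $v$. Indeed, a radial bump function centred at $q\in\Delta$ is admissible if its support meets only facets through $q$. Sums of admissible functions are admissible, and so are quotients by positive ones.

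Choose $\zeta>0$ such that the closed $\zeta$-neighbourhood $C_v$ of the support of $\rho_v$ still lies in the open star of $v$. For $q\in\Delta$, the vertices $v$ with $q\in C_v$ span a simplex $\sigma(q)$. The sets
\[
U_\sigma=\{q\in\Delta\mid\sigma(q)\subseteq\sigma\}
\]
are open, and they satisfy $\sigma\subset U_\sigma$ and $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$. For an integer $s\geq1$ define
\[
f_i^\sigma(p)=s\sum_{v\text{ vertex of }\sigma}\rho_v(p)\,\langle u_i^\sigma(v),p\rangle .
\]
These functions are admissible on all of $\Delta$, by (1) of Definition~\ref{def:coc}. They have the following property.
\begin{itemize}
\item[($*$)] Let $q\in U_\sigma$. On the ball of radius $\zeta$ about $q$, the function $f_i^\sigma$ depends only on $u_i^\sigma|_{\sigma(q)}$. Adding a constant $a\in M$ to this restriction adds $\langle sa,\cdot\rangle$ to the function.
\end{itemize}

Put $\theta=1/(100n)$, choose an integer $B>c(16L+1)^n+nc^2$, and put $\epsilon=\theta^{B+1}$. Shrink $\delta$ so that $4\delta L^2\leq\epsilon$. These constants depend only on $n$ and $c$. Now choose $C$ so large that for all $k\geq Cs$:
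\begin{itemize}
\item the Hessians of all the $f_i^\sigma$ have norm at most $\delta k$;
\item $2\eta<\zeta$, and every ball of radius $2\eta$ lies in some $U_\sigma$.
\end{itemize}
Fix such a $k$. Each $f_i^\sigma$ gives a map $\Phi_i^\sigma$ and terms $T_m$, for $m\in k\Delta\cap M$.

If a term of $f_i^\sigma$ has location $q\in U_\sigma$, its \emph{label} is the pair
\[
\lambda=\bigl(q,\ u_i^\sigma|_{\sigma(q)}\text{ modulo constants}\bigr).
\]
There are finitely many labels, and different indices $i$ may share one. Adding a linear function to $\phi$ does not change the constant coefficient $\phi(q)-\langle\nabla\phi(q),q\rangle$ of the term located at $q$. So by ($*$) this coefficient depends only on the label.

\begin{lemma}\label{lem:scales}
We can assign to each label $\lambda$ a number $\pi_\lambda\in\{\theta,\theta^2,\ldots,\theta^B\}$ so that:
\begin{enumerate}
\item distinct labels located within $2\eta$ of each other receive distinct numbers;
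\item if $\lambda$ is located at $q\in U_\sigma$, then for all $i,i',j$,
\[
\dist\bigl(\partial_jf_i^\sigma(q)-\partial_jf_{i'}^\sigma(q),\IZ\bigr)\notin\bigl[\pi_\lambda/(5n),\,3\pi_\lambda\bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the numbers one at a time. By ($*$), the set of at most $nc^2$ distances in (2) does not depend on $\sigma$. The intervals $[\theta^b/(5n),3\theta^b]$ are disjoint, so (2) excludes at most $nc^2$ values.

Choose $\sigma$ such that $U_\sigma$ contains the ball of radius $2\eta$ about $q$. Every label in this ball belongs to a term of some $f_i^\sigma$, with exponent within $8L$ of $\Phi_i^\sigma(q)$. So (1) excludes at most $c(16L+1)^n$ values. By the choice of $B$, some value remains.
\end{proof}

Add to each term with label $\lambda$ a constant $a_\lambda$, depending only on $\lambda$, with $|ka_\lambda-\pi_\lambda|\leq\epsilon/2$. Add to each unlabelled term a constant of absolute value at most $1/k$. We choose these constants so that all coefficients become rational. Let $G_i^\sigma$ be the maximum of the modified terms of $f_i^\sigma$, and let $H_i^\sigma$ be its tropical hypersurface. It is regular at infinity, since all monomials of degree $k$ occur in $G_i^\sigma$.

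Let $\Omega_\sigma$ be the set of $w\in\IR^n$ such that the ball of radius $\eta$ about $p(w)$ lies in $U_\sigma$. These open sets cover $\IR^n$, and $\Omega_\sigma\cap\Omega_\tau=\Omega_{\sigma\cap\tau}$.

\begin{lemma}\label{lem:glue}
Let $S$ be a homogeneous symmetric polynomial in $c$ variables with integer coefficients. There is a tropical cycle $S(H)$, regular at infinity, which agrees with $S(H_1^\sigma,\ldots,H_c^\sigma)$ on each $\Omega_\sigma$.
\end{lemma}

\begin{proof}
Let $\tau\subset\sigma$. After permuting the indices, $f_i^\sigma-f_i^\tau$ agrees on $U_\tau$ with a linear function $\ell_i$ of integer slope. So adding $\ell_i$ gives a bijection from the terms of $f_i^\tau$ located in $U_\tau$ to those of $f_i^\sigma$, and it preserves labels. By Lemma~\ref{lem:local}, no other terms are active on $\Omega_\tau$. Hence $G_i^\sigma=G_i^\tau+\ell_i$ and $H_i^\sigma=H_i^\tau$ there.

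Stable intersection is local, so the cycles $S(H_1^\sigma,\ldots,H_c^\sigma)$ agree on overlaps. Take a common refinement of the subdivisions of $\IR^n$ defined by the finitely many $G_i^\sigma$. The glued weight is locally constant, hence constant, on each relatively open cell. So we obtain a finite weighted complex. Balancing and invariance along $z_l$ can be checked locally.
\end{proof}

\subsection{Smoothness}

\begin{theorem}\label{thm:smooth}
Let $w\in\Omega_\sigma$, and let $E_i$ be the set of active exponents of $G_i^\sigma$ at $w$. There is a basis $b_1,\ldots,b_n$ of $M$ such that each $E_i$ is a translate of a subset of $\{0,b_1,\ldots,b_n\}$. Consequently the cycle $\Sigma=H_1\cdots H_c$ given by Lemma~\ref{lem:glue} is a smooth tropical variety in $\TP^n$.
\end{theorem}

\begin{proof}
The first statement says that, in suitable lattice coordinates, the stars of all the $H_i^\sigma$ at $w$ are tropical hyperplanes or empty. Their stable intersection is the tropicalization of a linear space cut out by equations with generic coefficients \cite[Theorem 3.6.1]{MS}. It is therefore a Bergman fan with weights one, or empty. So it suffices to prove the first statement.

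We drop the superscript $\sigma$ and put $p=p(w)$. Let $\Lambda_i$ be the set of labels of the active terms of $G_i$. Partition $\{1,\ldots,c\}$ into \emph{groups} by the equivalence relation generated by $\Lambda_i\cap\Lambda_{i'}\neq\emptyset$. For a group $g$ put $\Lambda_g=\bigcup_{i\in g}\Lambda_i$. The sets $\Lambda_g$ are disjoint and located within $\eta$ of $p$. Hence all their labels have distinct numbers $\pi_\lambda$.

If $\Lambda_i$ meets $\Lambda_{i'}$, then by ($*$) the difference $f_i-f_{i'}$ is linear with integer slope near the ball of radius $\eta$ about $p$. Choose one function $f_g$ among the $f_i$ with $i\in g$, and put $x^g=\Phi_g(p)$. After translating the sets $E_i$, we may regard each $\lambda\in\Lambda_g$ as a modified term $T_{m_\lambda}+a_\lambda$ of $f_g$. All these terms take the same value at $w$, and this value is at least that of the modified term of $f_g$ with exponent $\bar x^g$.

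Let $D_\lambda=D(m_\lambda)$, computed using $x^g$. Lemma~\ref{lem:local}(2) gives, for $\lambda,\lambda'\in\Lambda_g$,
\begin{equation}\label{eq:ties}
D_\lambda\leq\pi_\lambda+2\epsilon\leq2\pi_\lambda,\qquad
\bigl|(\pi_\lambda-D_\lambda)-(\pi_{\lambda'}-D_{\lambda'})\bigr|\leq2\epsilon .
\end{equation}
In particular $D_\lambda<3/8$, so the $j$-th coordinate of $m_\lambda$ is $\lfloor x_j^g\rfloor$ or $\lceil x_j^g\rceil$. Put $t_j^g=\dist(x_j^g,\frac12+\IZ)$. When these two integers are distinct, $d_j$ equals $0$ for the nearer one and $t_j^g$ for the other.

We claim the following. Choose nonempty subsets $\Lambda'_g\subseteq\Lambda_g$ and elements $\lambda_g\in\Lambda_g'$. Then the vectors $m_\lambda-m_{\lambda_g}$, for all $g$ and all $\lambda\in\Lambda'_g\setminus\{\lambda_g\}$, form part of a basis of $M$. The claim does not depend on the choice of the $\lambda_g$, and the case $\Lambda'_g=\Lambda_g$ proves the theorem.

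We use induction on the number of vectors. Discard the groups with $|\Lambda_g'|=1$. Among the remaining labels let $\lambda\in\Lambda_g'$ have the largest number $\pi=\pi_\lambda$. By \eqref{eq:ties}, every other remaining label $\lambda'$ satisfies
\begin{equation}\label{eq:small}
D_{\lambda'}\leq2\theta\pi .
\end{equation}
Comparing $\lambda$ with another label of $\Lambda'_g$ gives $D_\lambda\geq\pi-2\theta\pi\geq\pi/2$. So some summand of $D_\lambda$ in \eqref{eq:D} is at least $\pi/(4n)$.

We will find an integral affine function that is constant on the exponents of each set $\Lambda'_{g'}\setminus\{\lambda\}$, and whose value at $m_\lambda$ differs by $\pm1$ from its value on $\Lambda_g'\setminus\{\lambda\}$. The claim then follows from the claim with $\lambda$ removed.

Suppose first that the large summand is $d_j(m_\lambda)$. Then
\[
\pi/(4n)\leq t_j^g\leq2\pi .
\]
By \eqref{eq:small}, the other exponents from $\Lambda_g'$ have as $j$-th coordinate the integer nearest to $x_j^g$, while $m_\lambda$ has the other one. Suppose that the $j$-th coordinate is not constant on $\Lambda'_{g'}$, for some $g'\neq g$. Then $t_j^{g'}\leq2\theta\pi$ by \eqref{eq:small}. Thus the distance from
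\[
x_j^g-x_j^{g'}=\partial_jf_g(p)-\partial_jf_{g'}(p)
\]
to $\IZ$ differs from $t_j^g$ by at most $2\theta\pi$. Replacing $p$ by the location of $\lambda$ changes it by at most $2\delta k\eta\leq\epsilon\leq\theta\pi$. The result lies in $[\pi/(5n),3\pi]$, contradicting Lemma~\ref{lem:scales}(2). So the $j$-th coordinate is the required function.

Suppose now that the large summand is $\mu_l\beta_l(m_\lambda)$. Then $\beta_l(x^g)=0$, that is, $x_l^g=x_{l+1}^g$. The $l$-th and $(l+1)$-st coordinates of $m_\lambda$ are roundings of this one number. Hence $\beta_l(m_\lambda)=1$ and $\mu_l\geq\pi/(4n)$. The number $\mu_l$ is the same for all groups, so \eqref{eq:small} forces $\beta_l$ to vanish on all the other remaining exponents. So $\beta_l$ is the required function.
\end{proof}

\section{Degrees and complete intersections}\label{sec:deg}

We now apply the construction to the cocycle of Proposition~\ref{prop:coc}. We put $a_i=k+sN\alpha_i$.

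\begin{proposition}\label{prop:deg}
For every homogeneous symmetric polynomial $S$ of degree at most $n$ with integer coefficients, $\deg S(H)=S(a_1,\ldots,a_c)$.
\end{proposition}

\begin{proof}
Degrees are multiplicative, and the power sums generate the symmetric polynomials over $\IQ$. So it is enough to treat $P=\sum_iH_i^r$ for $1\leq r\leq n$. Let $F=\Delta\cap\IR^r$ be the face on which the last $n-r$ coordinates vanish, and let $\omega=r!\,dp_1\wedge\dots\wedge dp_r$. Thus $\int_F\omega=1$.

The degree of $P$ is the total weight of the zero-cycle $P_r$. Represent a point $y\in\IR^r$ of this boundary stratum by $w=(y,-t,0,\ldots,0)$ with $t\gg0$, or by $w=y$ if $r=n$. Then $p(w)\in F$, and all active exponents lie in $kF$. Choose $\sigma$ with $w\in\Omega_\sigma$, and let $Q_i$ be the convex hull of the active exponents of $G_i^\sigma$. The weight of $P_r$ at $y$ is the sum of the normalized $r$-dimensional volumes of the $Q_i$. It equals $\int_F\omega_y$, where
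\[
\omega_y=\sum_i(\Phi_i^\sigma)^*(1_{Q_i}\,\omega).
\]

The form $\omega_y$ does not depend on $\sigma$, by the proof of Lemma~\ref{lem:glue}. It is supported within $\eta$ of $p(w)$, by Lemma~\ref{lem:local}. Given $q\in F$, choose $\sigma$ such that $U_\sigma$ contains the ball of radius $2\eta$ about $q$. This $\sigma$ computes every $\omega_y$ that is nonzero at $q$. Conversely, if a cell of the subdivision of $kF$ defined by $G_i^\sigma$ contains $\Phi_i^\sigma(q)$, then its dual points lie in $\Omega_\sigma$. These cells tile $kF$, so $\sum_y\omega_y=\sum_i\Phi_i^*\omega$ almost everywhere. Therefore
\[
\deg P=\int_F\sum_i(k\id+\nabla f_i)^*\omega .
\]

On each simplex $\sigma\subset F$ consider the homotopies
\[
\Psi_i^\sigma(p,t)=kp+(1-t)\nabla f_i^\sigma(p)+ts\,u_i^\sigma(p),\qquad0\leq t\leq1.
\]
On a face $\tau$ they differ from the $\Psi_i^\tau$ by constants and a permutation. So the closed forms $\sum_i(\Psi_i^\sigma)^*\omega$ fit together on $F\times[0,1]$. They vanish over $\partial F$, where each $\Psi_i^\sigma$ takes values in an affine space of dimension less than $r$. By Stokes' theorem and \eqref{eq:power}, applied with $k/s$ in place of $k$,
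\[
\deg P=\int_F\sum_i(k\id+su_i)^*\omega=\sum_ia_i^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\bar\alpha\in\IQ$ be the mean of the $\alpha_i$. We may replace $\alpha_i$ by $\alpha_i-\bar\alpha$ and $k$ by $k+sN\bar\alpha$, after enlarging $C$ and multiplying the cocycle by an integer so that $N\bar\alpha\in\IZ$. So we assume $\sum\alpha_i=0$.

The cycle $\Sigma=H_1\cdots H_c$ is smooth by Theorem~\ref{thm:smooth}. It has degree $\prod a_i$ by Proposition~\ref{prop:deg}.

Let $c\leq r\leq n$ and let $y$ be a point of the $r$-dimensional stratum. Consider the subvariety of $(\mathbb C^*)^r$ cut out by $c$ generic polynomials supported on the active sets at $y$. By Theorem~\ref{thm:smooth} it is empty if $y\notin\Sigma_r$. Otherwise it is an arrangement complement whose Bergman fan is the star of $\Sigma_r$ at $y$, so its Euler characteristic is $\chi_y$.

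Khovanskii's formula \cite{Kh} says that a generic complete intersection in $(\mathbb C^*)^r$ with Newton polytopes $Q_i$ has Euler characteristic equal to the degree $r$ part of $\prod Q_i/(1+Q_i)$, where monomials are read as normalized mixed volumes. These mixed volumes are the weights at $y$ of the corresponding stable intersections. Summing over $y$, we find that $\chi(\Sigma_r)$ is the degree of the codimension $r$ part of $\prod H_i/(1+H_i)$. By Proposition~\ref{prop:deg}, this is the coefficient of $t^r$ in $\prod a_it/(1+a_it)$. The formula for $c_\Sigma(t)$ now follows from \eqref{eq:chern}.
\end{proof}

To exclude complete intersections over all valued fields at once, we bound the degrees of the hypersurfaces containing $\Sigma$.

\begin{lemma}\label{lem:hyp}
There is $\gamma>0$, independent of $s$ and $k$, such that for large $k$ no tropical polynomial of degree less than $\gamma k$ defines a hypersurface containing $\Sigma$.
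\end{lemma}

\begin{proof}
Let $v$ be a vertex of $\K$ in the interior of $\Delta$. On $\Omega_{\{v\}}$ all $c$ hypersurfaces coincide. So there $\Sigma$ is the codimension $c$ skeleton of $H=H_1^{\{v\}}$, and it contains the vertices of $H$.

Fix a small closed cube about $v$, contained in $U_{\{v\}}$ and in the interior of $\Delta$. For $q$ in this cube, $\Phi_1^{\{v\}}(q)$ lies in a maximal cell of the subdivision dual to $H$. By Lemma~\ref{lem:local}, the dual vertex $w$ satisfies $|p(w)-q|\leq\eta$. For large $k$ it follows that $p(w)=w$ and $w\in\Omega_{\{v\}}$. So every point of the cube lies within $\eta$ of $\Sigma$.

Suppose that $\Sigma$ lies in the hypersurface of a tropical polynomial $G$ of degree $e$. Place in our cube a grid of $J^n$ small cubes of side $3\eta$, where $J$ is at least a fixed positive multiple of $k$. We may assume that $G$ has a unique active term at each grid point.

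Each small cube meets $\Sigma$, and the region where a given term is the only active one is convex. So each small cube has an edge whose ends have different active terms. Along a grid line in direction $j$, every such change increases the $j$-th exponent, so there are at most $e$ of them. Since an edge lies in at most $2^{n-1}$ small cubes,
\[
J^n\leq2^{n-1}ne(J+1)^{n-1}.
\]
Hence $e\geq J/(4^{n-1}n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply the construction to the roots of $t^{c-2}(t^2+1)$. It gives smooth tropical varieties $\Sigma$ of degree $(k^2+s^2N^2)k^{c-2}$.

By Hecke's theorem \cite{He}, every open sector of the complex plane contains infinitely many Gaussian primes congruent to $1$ modulo $N$. So there are pairs $(s,k)$ with $s\geq1$, $k\geq Cs$ and $k$ arbitrarily large, such that $\ell=k^2+s^2N^2$ is prime. Fix such a pair with $k$ large.

The connected components of $\Sigma$ are cycles of positive degree and are regular at infinity. Since $2c\leq n$, the stable intersection of any two of them has positive degree. So $\Sigma$ is connected.

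Suppose that $\Sigma=\Trop(X)$, where the cycle $X$ is a complete intersection of type $(e_1,\ldots,e_c)$ or a limit of such. Then $\prod e_i=\ell k^{c-2}$. The prime $\ell$ divides one of the $e_i$, so another one is at most $k^{(c-2)/(c-1)}$. Lying in a hypersurface of a given degree is a closed condition on the Chow variety. So $X$, and hence $\Sigma$, lies in a hypersurface of degree at most $k^{(c-2)/(c-1)}$. For large $k$ this contradicts Lemma~\ref{lem:hyp}.

For $c=2$ the degree of $\Sigma$ is the prime $\ell$, and the same lemma shows that $\Sigma$ lies in no tropical hyperplane.
\end{proof}

\begin{remark}
The same degree count shows that $\Sigma$ is not the stable intersection of $c$ tropical hypersurfaces that are regular at infinity. Yet on each of the finitely many open sets $\Omega_\sigma$ it agrees with such an intersection, of type $(k,\ldots,k)$.
\end{remark}

\begin{remark}
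We do not know whether any of the varieties of Theorem~\ref{thm:A} is realizable. A family of complex projective varieties with smooth tropical limit has smooth general member \cite{IKMZ}. So for $n>3c$, realizing one of them as such a limit would disprove Hartshorne's conjecture itself.
\end{remark}

\end{document}
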